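\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,fullpage}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\minipar}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Optimal arc diagrams and the flip distance to Hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that every triangulation on $n\ge 8$ vertices becomes Hamiltonian
  after one simultaneous flip of at most $\lfloor(n-8)/3\rfloor$ edges. This is
  optimal for every $n$, even if the flips may be performed one after another.
  The previous upper bounds were about $n/2$ for flip sequences and $2n/3$ for
  simultaneous flips. It follows that $\lfloor(n-8)/3\rfloor$ is also the exact
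  worst-case number of biarcs in a plane arc diagram of an $n$-vertex planar
  graph. The upper bound on the diameter of the flip graph drops from $5n-23$ to
  $(14n-76)/3$, and the largest flip distance to the canonical triangulation is
  $7n/3$, up to an additive constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{plane biarc diagram} of a graph the vertices lie on a horizontal
line, no two edges cross, and each edge is either one halfcircle or a
\emph{biarc}, made of two halfcircles on opposite sides of the line. Bernhart
and Kainen~\cite{BK} showed that biarcs can be avoided exactly if the graph is
\emph{subhamiltonian}, that is, a subgraph of a Hamiltonian planar graph. So the
number of biarcs that a planar graph needs measures its distance from
Hamiltonicity. For a triangulation, a second measure is the number of edge flips
needed to make it Hamiltonian. This number enters the best upper bounds on the
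diameter of the flip graph~\cite{MNO,BJRSV,CHKTW}.

Triangulations without separating triangles are Hamiltonian~\cite{Whi}, and the
known bounds are obtained by destroying all such triangles. Bose et
al.~\cite{BJRSV} showed that about $3n/5$ flips are sufficient and sometimes
necessary for this task. Bose et al.~\cite{BCGMW} showed that one simultaneous
flip can accomplish it. Cardinal, Hoffmann, Kusters, T\'oth, and
Wettstein~\cite{CHKTW} bounded the size of this simultaneous flip by
$\lfloor(2n-7)/3\rfloor$. Their main theorem states that a sequence of
$\lfloor(n-3)/2\rfloor$ flips suffices to reach Hamiltonicity, and that equally
many biarcs suffice for every planar graph. They gave a lower bound of $(n-8)/3$
for $n\equiv2\pmod 3$ and asked for tight bounds, both for flip sequences and
for simultaneous flips.

The lower bound comes from \emph{Kleetopes}, which arise from a triangulation by
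placing a vertex of degree three in every face; see also~\cite{AHK}. Chaplick,
F\"orster, Hoffmann, and Kaufmann~\cite{CFHK} showed that Kleetopes can be drawn
with $\lfloor(n-8)/3\rfloor$ biarcs, even with monotone ones. For general
triangulations we know of no improvement on the bounds of~\cite{CHKTW}.

\minipar{Our results.} In Section~\ref{sec:hamflip} we answer both questions
exactly.

\begin{theorem}\label{thm:main}
  Every triangulation on $n\ge 8$ vertices can be made Hamiltonian by a
  simultaneous flip of at most $\lfloor(n-8)/3\rfloor$ edges, and hence by a
  sequence of at most that many flips. Such a flip and a Hamiltonian cycle can
  be computed in $O(n^2)$ time.
\end{theorem}

The construction from~\cite{AHK,CHKTW} extends to all $n$ and shows that the
bound cannot be lowered.

\begin{theorem}\label{thm:lower}
  For every $n\ge 8$ there is a triangulation on $n$ vertices that needs
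  $\lfloor(n-8)/3\rfloor$ flips to become Hamiltonian, and
  $\lfloor(n-8)/3\rfloor$ edge subdivisions to become subhamiltonian.
\end{theorem}

Section~\ref{sec:consequences} derives two consequences. The \emph{canonical
  triangulation} consists of a path on $n-2$ vertices and two further vertices,
each adjacent to all others.

\begin{corollary}\label{cor:biarcs}
  Every planar graph on $n\ge 8$ vertices has a plane biarc diagram with at most
  $\lfloor(n-8)/3\rfloor$ biarcs. This bound is attained for every $n$.
\end{corollary}

\begin{corollary}\label{cor:diameter}
  Every triangulation on $n\ge 8$ vertices is within $(7n-38)/3$ flips of the
  canonical triangulation. Hence the flip graph has diameter at most
  $(14n-76)/3$.
\end{corollary}

Frati~\cite{Fra} constructed triangulations at distance at least $7n/3-34$ from
the canonical one. So the first bound in Corollary~\ref{cor:diameter} is tight
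up to an additive constant.

Our proof does not destroy the separating triangles. It starts from two known
ideas. The first is to average over the three classes of a Tait coloring, as
in~\cite{CHKTW}; see also~\cite{BCGMW}. The second is the \emph{equatorial line}
of a quadrangulation whose edges are oriented with outdegree two. This is a curve
through the vertices and faces that gives a two-page book
embedding~\cite{FOP,FHKO,FFNO}. We generalize the equatorial line so that it can
avoid prescribed diagonals, and we control the orientations of three
quadrangulations by one Schnyder orientation. The flow argument that produces
our orientations is of a standard kind; compare~\cite{FO}. Flows and Euler
counts on vertex--face incidences also appear in a recent preprint on Barnette's
conjecture~\cite{OAI}, whose results we do not use.

\section{Notation}\label{sec:notation}

A \emph{triangulation} is a simple maximal planar graph on at least four
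vertices. A triangle that does not bound a face is \emph{separating}. An
\emph{angle} of a plane graph is formed by two edges that are consecutive around
a vertex, and it belongs to the face between them.

\minipar{Flips.} If $pqr$ and $prs$ are the faces at an edge $pr$, then $q$ and
$s$ are \emph{opposite} to $pr$. Flipping $pr$ replaces it by $qs$, which is
allowed if $qs$ is not yet an edge. A set $F$ of edges of $G$ is
\emph{flippable} if each of its edges can be flipped in $G$, no two of them lie
on a common face, and the edges they create are distinct. The \emph{simultaneous
  flip} of $F$ yields a triangulation $G^F$. The same triangulation is obtained
by flipping the edges of $F$ one at a time.

\minipar{Rooted triangulations.} A \emph{rooted triangulation} $H$ is a plane
triangulation with outer face $abc$. We write $m\ge1$ for the number of inner
vertices, so there are $2m+1$ inner faces. The edges $bc$, $ca$, and $ab$ are
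\emph{sides} $1$, $2$, and $3$. The inner face at side $k$ is a \emph{boundary
  face}. Its inner vertex $x_k$ is the \emph{apex} of side $k$, and its two inner
edges are the \emph{legs} of side $k$. A \emph{spoke} is an edge between an
inner and an outer vertex. A face is \emph{deep} if all its vertices are inner.

\minipar{Colors.} By the Four Color Theorem~\cite{RSST} the vertices of $H$ can
be properly colored by $\mathbb Z_2^2$. Color every edge by the sum of the
colors of its endpoints. Then every triangle, facial or not, has edges of all
three nonzero colors. We name these colors so that side $j$ has color $j$.
Deleting the edges of color $j$ leaves a bipartite graph $Q_j$ in which every
face is a $4$-cycle. The \emph{color of an angle} of $H$ is the color of the
third edge of its face. Thus an angle has color $j$ if and only if both of its
edges lie in $Q_j$.

\minipar{Orientations.} Schnyder~\cite{Sch} showed that the inner edges of $H$
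can be oriented so that inner vertices have outdegree three and outer vertices
have outdegree zero. We fix such an orientation $Y$. An angle is a
\emph{$Y$-source} if both of its edges point away from its vertex in $Y$. A face
has at most one $Y$-source. The three outgoing edges at an inner vertex divide
its angles into three \emph{sectors}. A sector \emph{has color $j$} if all its
angles do. We use the following standard count.

\begin{lemma}\label{lem:schnyder}
  Let $K$ be a connected subgraph of $H$ with at least one edge, and let $W$ be
  a face of $K$ whose boundary walk has length $\ell$. The number of edges of $H$
  that lie inside $W$ and have their $Y$-tail in $K$ is $\ell-3$ if $W$ is
  bounded. It is $\ell+3$ if $W$ is unbounded and $K$ has no outer vertex.
\end{lemma}
\begin{proof}
  If a bounded face contains $i$ vertices of $H$, then it contains $3i+\ell-3$
  edges, and $3i$ of these have their tail at one of the $i$ vertices. For the
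  second claim, note that $3|V(K)|-|E(K)|$ edges outside $E(K)$ have their tail
  in $K$. By Euler's formula, the sum of $\ell-3$ over all faces of $K$ is smaller
  than this by six.
\end{proof}

In particular, an edge that joins a triangle to a vertex inside it points to the
triangle in $Y$.

\section{Flip Distance to Hamiltonicity}\label{sec:hamflip}

\minipar{Proof outline.} In a first step we orient each $Q_j$ with outdegree
two. We arrange that, over all three orientations, the angles of $H$ formed by
two outgoing edges do not outnumber the faces of $H$. In a second step each
orientation gives two paths through all inner vertices, and each flip used by
one of these six paths is charged to such an angle. The six paths therefore use
fewer than $2n$ flips in total, which already gives the bound $n/3$. The third
step closes the paths to cycles and obtains the exact additive constant.

\subsection{First Step: Orient Three Quadrangulations}

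Given an orientation $O_j$ of $Q_j$, a \emph{$j$-source} is an angle of $H$ at
an inner vertex whose two edges lie in $Q_j$ and point away from this vertex in
$O_j$. Such an angle has color $j$.

\begin{lemma}\label{lem:orient}
  For each color $j$ there is an orientation $O_j$ of $Q_j$ with the following
  properties.
  \begin{enumerate}[label=(O\arabic*)]
  \item\label{o:deg} Every inner vertex has outdegree two, every spoke points to
    its outer endpoint, and the two outer edges point to the ends of side $j$.
  \item\label{o:rim} Every $j$-source in a face that is not deep is a
    $Y$-source.
  \item\label{o:deep} If $v$ has a $j$-source in a deep face, then $v$ has a
    sector of color $j$ and is not incident to a spoke of $Q_j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $j=3$ and write $Q=Q_3$ and $x=x_3$. The outer cycle of $Q$ is $C=axbc$,
  and we direct its edges towards $a$ and $b$. Let $U$ be the set of inner
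  vertices other than $x$, and let $E'=E(Q)\setminus E(C)$. Then
  $|E'|=2m-2=2|U|$.

  For each $v\in U$ we partition the edges of $Q$ at $v$ into \emph{fans}.
  \begin{enumerate}[label=(\roman*)]
  \item If $v$ is incident to a spoke of $Q$, fix one such spoke $e$. One fan
    consists of $e$ and those of the two edges next to $e$ around $v$ in $H$ that
    lie in $Q$ and point to $v$ in $Y$. All other fans are single edges.
  \item Otherwise, if $v$ has a sector of color $3$, all fans are single edges.
  \item In the remaining case, the fans are the maximal runs of edges of $Q$ that
    are consecutive around $v$ in $H$.
  \end{enumerate}
  In each case a fan is an interval in the cyclic order of $H$ at $v$, and it
  contains at most one edge that leaves $v$ in $Y$.

  We claim that every edge of $E'$ can be given a tail in $U$ so that each
  $v\in U$ is the tail of two edges from different fans. This is a flow problem,
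  in which an edge sends one unit to a fan that contains it, a fan passes at most
  one unit to its vertex, and a vertex absorbs at most two units. By the max-flow
  min-cut theorem it suffices to show that
  \begin{equation}\label{eq:hall}
    |A|\le\sum_{v\in U}\min\{2,f_v(A)\}\qquad\text{for all }A\subseteq E',
  \end{equation}
  where $f_v(A)$ is the number of fans at $v$ that meet $A$.

  Let $K$ be a component of the graph formed by the edges in $A\cup E(C)$. Let
  $t$ be the number of vertices $v\in U\cap V(K)$ with $f_v(A)=1$. At such a
  vertex all edges of $K$ lie in one fan. At least two edges that leave $v$ in
  $Y$ lie outside this fan, and hence in a common face of $K$. Charge $v$ to that
  face. Since $K$ is bipartite, every face has even length $\ell$. By
  Lemma~\ref{lem:schnyder} a bounded face receives at most
  $\lfloor(\ell-3)/2\rfloor=\ell/2-2$ charges. Euler's formula gives
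  \[
    \sum_{\text{faces of }K}(\ell/2-2)=2|V(K)|-4-|E(K)|.
  \]
  If $K$ contains $C$, then its unbounded face has length four and receives no
  charge, so $|E(K)|-4\le 2(|V(K)|-4)-t$. Otherwise $V(K)\subseteq U$, and the
  unbounded face receives at most $\ell/2+1$ charges, so
  $|E(K)|\le2|V(K)|-t-1$. Summing over the components proves~\eqref{eq:hall} and
  the claim.

  The resulting orientation satisfies~\ref{o:deg}. The only $3$-source at $x$ is
  formed by $xa$ and $xb$, and it is a $Y$-source. Consider a $3$-source at
  $v\in U$. It consists of both outgoing edges of $v$. In case~(i) one of them is
  $e$, so the face is not deep. The other one is next to $e$ and in a different
  fan, so it leaves $v$ in $Y$. In case~(ii) the face is deep, because neither
  edge is a spoke. Case~(iii) cannot occur, because the two edges would lie in
  one fan. This proves~\ref{o:rim} and~\ref{o:deep}.
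\end{proof}

Fix orientations $O_1,O_2,O_3$ as in Lemma~\ref{lem:orient}. A \emph{source} is
a $j$-source for some $j$. By~\ref{o:rim} a face that is not deep contains at
most one source. For deep faces the same holds on average.

\begin{lemma}\label{lem:count}
  The number of sources in deep faces is at most the number of deep faces.
\end{lemma}
\begin{proof}
  For each $j$-source in a deep face, \emph{select} a sector of color $j$ at its
  vertex, if possible one that consists of a single angle. By~\ref{o:deep} such a
  sector exists and all its faces are deep. A vertex has at most one $j$-source.
  Hence distinct sources select distinct sectors, and a vertex has at most one
  selected sector of each color. Call an angle selected if its sector is. We
  assign to each selected sector one of its faces, injectively. All directions
  in this proof refer to $Y$.

  A sector with a single angle is assigned the face of this angle. Now consider
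  a larger selected sector at a vertex $v$. Its edges, in order, are
  \[
    v\to u_0,\quad u_1\to v,\ \ldots,\ u_k\to v,\quad v\to u_{k+1},
    \qquad\text{where }k\ge1.
  \]
  Choose a vertex $u$ of the path $u_1\ldots u_k$ that no edge of this path points
  to. Each of the two faces at $uv$ either is a directed cycle or has a
  $Y$-source at $u$. Their two edges opposite to $u$ have the same color, since
  they avoid both the color of $uv$ and the color of the sector. So the two
  angles at $u$ next to $uv$ have the same color. They lie in different sectors
  of $u$, and therefore at most one of them is selected. If exactly one of the
  two faces is a directed cycle, then its angle at $u$ is not selected, because
  the other angle forms a sector on its own and has priority. Thus we can assign
  a face at $uv$ whose angle at $u$ is not selected, and that is a directed cycle
  if one of the two faces is.

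  Suppose that a directed cycle is assigned to a sector at $v$. Then its angle at
  $v$ is selected, and its angle at the predecessor of $v$ is not. Among any two
  vertices of a directed triangle, one is the predecessor of the other. So this
  face is assigned only once.

  Finally consider a face with a $Y$-source at $u$. If this angle is selected,
  the face is assigned to its sector and to no other. Otherwise it can be
  assigned to a sector at another vertex $v$ only if both angles at $u$ next to
  $uv$ are $Y$-sources of the same color. If this happened for both choices of
  $v$, then $u$ would have degree three and three angles of one color. But the
  three edges opposite to a vertex of degree three form a triangle, so they have
  different colors.
\end{proof}

\subsection{Second Step: Construct Six Paths}

Let $j\ne k$ be two sides. A \emph{traversal} of $H$ from side $k$ to side $j$
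consists of a flippable set $F$ and a path $P$ in $H^F$. The vertices of $P$ are
exactly the inner vertices, $P$ contains every edge created by $F$, and $P$ ends
at $x_j$. We require one of the following.
\begin{itemize}
\item $P$ starts at $x_k$. Then the traversal is \emph{complete}.
\item $P$ starts at an inner vertex opposite to a leg $e$ of side $k$, and
  $F\cup\{e\}$ is flippable. Then the traversal is \emph{short at $e$}.
\end{itemize}
Both vertices opposite to an edge of $F$ are inner, so $F$ contains no edge of a
boundary face. In both cases the first vertex of $P$ is adjacent in $H^F$ to an
end of side $k$.

Call a leg \emph{marked} if it is opposite to a $Y$-source. That is, the leg
$vx_k$ is marked if it lies on a face $vx_kw$ with $w\to v$ and $w\to x_k$ in
$Y$. This face has two inner vertices, so a marked leg belongs to one side only.

\begin{lemma}\label{lem:marked}
  (a) If $x_k$ has degree at least four, then a leg of side $k$ is marked.
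  (b)~A leg that lies on a separating triangle is marked. (c)~A marked leg can be
  flipped.
\end{lemma}
\begin{proof}
  Let $vv'$ be side $k$, and let $vx_kw$ and $v'x_kw'$ be the faces adjacent to its
  boundary face. In~(a) we have $w\ne w'$. The apex has only one outgoing edge
  besides its legs, so one of $w,w'$ points to $x_k$. That vertex is inner and
  also points to $v$ or $v'$, respectively.

  For~(b), the outer vertex $v'$ cannot lie inside a separating triangle through
  $vx_k$. Hence $w$ does, and Lemma~\ref{lem:schnyder} applies. For~(c), if $v'w$
  is an edge, then $x_k$ lies inside the triangle $vv'w$. So $x_k\to w$, and
  $vx_k$ is not marked.
\end{proof}

\begin{lemma}\label{lem:six}
  If $H$ has $\mu$ marked legs, then it has six traversals $(F_i,P_i)$ with
  \[
    |F_1|+\dots+|F_6|\le 2m-2-\mu .
  \]
  Those that are short are short at distinct marked legs.
\end{lemma}
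\begin{proof}
  We construct two traversals for each color, and describe them for color~$3$.
  Write $Q=Q_3$ and $x=x_3$. Directions refer to $O_3$. An inner face of $Q$ is a
  $4$-cycle $pqrs$ with a diagonal $pr$ of color $3$. Let $o(pr)$ be the number of
  its four edges that point to $p$ or $r$.

  \minipar{Blocking angles.} In every face of $Q$, including the outer one,
  split the four edges into two pairs so that two edges with a common head form a
  pair. If $o(pr)=2$, let the two edges that point to $p$ or $r$ form a pair.
  These two rules are compatible.

  Every edge lies in two pairs, one from each of its faces, and every pair has
  two edges. So edges and pairs form disjoint alternating cycles. Hence each edge
  can choose one of its pairs so that each pair is chosen exactly once. Letting
  every edge choose its other pair gives a second such \emph{choice}. In either
  choice, an edge \emph{blocks} the angle of $Q$ at its head in the face of the
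  chosen pair. The remaining angles are \emph{open}.

  By the first rule no angle is blocked twice in one choice. Thus every face has
  two open angles, and the number of open angles at a vertex equals its
  outdegree. This is zero for $a$ and $b$, and two for all other vertices. Join
  the two open angles of each face by an arc inside the face. The arcs form
  disjoint simple closed curves through all vertices except $a$ and $b$.

  \minipar{There is only one curve.} Let $Z$ be one of the curves, and let
  $\ell$ be the number of its vertices. View the drawing on the sphere, and
  suppose that one of the two open disks bounded by $Z$ contains neither $a$ nor
  $b$. Let this disk contain $i$ vertices and $h$ edges of $Q$. The curves inside
  it have $i$ arcs. So the disk is divided into $i$ faces of $Q$ and $\ell$ parts
  of faces, and Euler's formula gives
  \[
    h=2i+\ell-1 .
  \]
  On the other hand, $Z$ passes through two different angles at each of its
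  vertices, so exactly $2h-\ell$ angles of $Q$ lie entirely in the disk. Of these,
  $2i$ are open. The others are precisely the angles blocked by the $h$ edges in
  the disk. This gives $h=2i+\ell$, a contradiction.

  Hence every curve separates $a$ from $b$. As both lie on the outer face, every
  curve uses the single arc in that face. So there is only one curve. The outer
  arc joins $x$ and $c$. Deleting $c$ leaves a path $P$ through all inner vertices
  that ends at $x$.

  \minipar{The flips.} An arc of $P$ in a face $pqrs$ joins two vertices
  adjacent along this face or along its diagonal $pr$, unless it joins $q$ and
  $s$. Let $F$ be the set of diagonals $pr$ for which the latter happens. Then the
  angles at $p$ and $r$ are both blocked. By the second rule this requires
  $o(pr)\ge3$. Over the two choices together, these two angles are blocked
  exactly $o(pr)$ times. So $pr$ belongs to $F$ in at most $o(pr)-2$ of the
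  choices. Moreover, at least $o(pr)-2$ of the angles at $q$ and $s$ are
  $3$-sources. We conclude:
  \begin{equation}\label{eq:charge}
    \text{the number of choices with $pr\in F$ is at most the number of
      sources opposite to $pr$.}
  \end{equation}

  We check that $F$ is flippable. Its edges have one color, so no two share a
  face. The new edges are distinct because they lie on the path $P$. Suppose that
  $pr\in F$ and that $qs$ is an edge of $H$. Then $p,q,r,s$ span a $K_4$ in which
  $pqr$ and $prs$ are bounded faces. By symmetry we may assume that $r$ lies inside the
  triangle $pqs$. If this triangle encloses $i$ vertices, then it encloses $3i$
  edges and $2i+1$ faces. Each of these faces has one edge of color $3$, and so
  does the triangle. Hence exactly $2i$ enclosed edges lie in $Q$, and all of them
  have an enclosed tail. Thus $r\to q$ and $r\to s$, contrary to $o(pr)\ge3$.

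  \minipar{The first vertex.} All edges of $Q$ at $c$ other than $ca$ and $cb$
  point to $c$, and an angle between two incoming edges is always blocked. So
  the curve leaves $c$ through the inner face of $Q$ at side $k$, for some
  $k\in\{1,2\}$. This face consists of the boundary face of side $k$ and a face
  $vx_kw$, where $e=vx_k$ is the leg of color $3$. If $P$ starts at $x_k$, we have
  a complete traversal.

  Otherwise $P$ starts at $w$, and the angle at $x_k$ is blocked. One edge of this
  angle is a spoke, so the other one is directed $w\to x_k$, and the angle is
  blocked in only one of the two choices. Since also $w\to v$, there is a source
  opposite to $e$. By~\ref{o:rim} the leg $e$ is marked. It has color $3$, it can
  be flipped by Lemma~\ref{lem:marked}(c), and the edge it creates has an outer
  endpoint. So $F\cup\{e\}$ is flippable, and the traversal is short at $e$. No
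  other of the six traversals is short at $e$.

  \minipar{The count.} By~\eqref{eq:charge}, the sum of the $|F_i|$ is at most
  the number of sources that are not opposite to an edge of a boundary face. By
  Lemma~\ref{lem:count} the deep faces contribute at most one each on average.
  By~\ref{o:rim} any other face can contribute only its $Y$-source. There are
  $3+\mu$ such faces whose $Y$-source is opposite to a side or a leg, and they
  contribute nothing. The total is at most $(2m+1)-3-\mu$.
\end{proof}

\subsection{Third Step: Close a Path to a Cycle}

Call a Hamiltonian cycle of a rooted triangulation \emph{good} if it contains an
outer edge. Our main lemma is the following.

\begin{lemma}\label{lem:rooted}
  Every rooted triangulation $H$ with $m\ge1$ inner vertices has a flippable set
  $F$ of at most $\max\{0,\lfloor(m-4)/3\rfloor\}$ inner edges such that $H^F$ has
  a good cycle.
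\end{lemma}

The proof uses two operations on traversals.

\minipar{Closing.} Consider a traversal that ends at side $j$, and let
$\pi\ne j$ be another side. The first vertex of the path is adjacent to an outer
vertex $v$. The outer triangle has a Hamiltonian path from $v$ to an end of side
$j$ that contains side $\pi$. Indeed, omit side $j$ if $v$ lies on it, and
otherwise omit the side at $v$ that differs from $\pi$. The two paths form a
Hamiltonian cycle through two sides, one of which is $\pi$.

\minipar{Extending.} Suppose that $m\ge2$ and that the apex $z$ of side $\pi$ has
degree three. A traversal of $H-z$ that ends at side $\pi$ becomes a traversal of
$H$ by appending $z$. A traversal of $H-z$ that starts at side $\pi$ becomes a
complete traversal of $H$ by prepending $z$. If it was short at $e$, this
requires adding $e$ to $F$, since flipping $e$ in $H$ joins $z$ to the first vertex
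of the path. In all other cases $F$ is unchanged.

\begin{proof}[Proof of Lemma~\ref{lem:rooted}]
  We use induction on $m$. The claim is clear for $m=1$, so let $m\ge2$.

  \minipar{Case 1:} An outer vertex, say $a$, has degree three. Let $u$ be its
  inner neighbor, and apply induction to $H-a$, rooted at $ubc$. The resulting
  cycle contains an edge of $ubc$. Replacing this edge by the path through $a$
  gives a good cycle.

  \smallskip In the other cases we apply Lemma~\ref{lem:six} to a triangulation
  $H'$ derived from $H$, with $m'$ inner vertices. We convert each traversal into
  a flippable set of $H$ and a good cycle. A conversion increases $|F|$ by at most
  one, and only for a short traversal. Call a marked leg of $H'$ \emph{free} if
  being short at it causes no increase. If $g$ legs are free, then the six final
  sets have total size at most
  \begin{equation}\label{eq:total}
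    2m'-2-g .
  \end{equation}
  If $H'=K_4$, they are all empty and we are done. Otherwise we show that
  \eqref{eq:total} is at most $2m-7$. Then the smallest set has size at most
  $\lfloor(2m-7)/6\rfloor=\lfloor(m-4)/3\rfloor$.

  \minipar{Case 2:} Some apex has degree three. Repeatedly delete an apex of
  degree three, until the remaining triangulation $H'$ is $K_4$ or has no such
  apex. The deleted vertices lie in the boundary faces of $H'$. Those in the face
  at side $\pi$ form a path, all of whose vertices are adjacent to both ends of
  side $\pi$. We call this path the \emph{pocket} of side $\pi$. Let
  $h\in\{1,2,3\}$ be the number of nonempty pockets, so that $m'\le m-h$.

  Take a traversal of $H'$ from side $k$ to side $j$, and extend it through the
  pocket of side $j$. If both other sides have nonempty pockets, extend it also
  through the pocket of side $k$. At most one pocket remains, say at side
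  $\pi\ne j$. Close the traversal through side $\pi$, and replace this side by a
  path through the pocket if there is one. The cycle is good.

  If $H'\ne K_4$, then every side has a marked leg by Lemma~\ref{lem:marked}(a).
  For $h=1$ all marked legs are free, so $g\ge3$. For $h=2$ those of the side
  without a pocket are free, so $g\ge1$. For each of $h=1,2,3$ we get
  $2(m-h)-2-g\le2m-7$.

  \minipar{Case 3:} Every leg lies on a separating triangle. Take $H'=H$ and
  close each traversal. By Lemma~\ref{lem:marked}(b) there are six marked legs,
  all free, and \eqref{eq:total} equals $2m-8$.

  \minipar{Case 4:} None of the above holds. All outer vertices and apices have
  degree at least four. Hence $m\ge3$, because every face of the triangulation on
  five vertices has a vertex of degree three. By symmetry, the leg $au$ with
  $u=x_3$ lies on no separating triangle. Let $abu$ and $auq$ be the faces at this
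  leg. The degree condition implies that $q$ is inner and $u\notin\{x_1,x_2\}$.

  Contract $au$ to a vertex $\bar a$. This gives a rooted triangulation $H_1\ne K_4$
  with outer face $\bar abc$. Its faces correspond to the faces of $H$ other than
  $abu$ and $auq$. The edge $\bar aq$ arises from $aq$ and $uq$, and every other
  inner edge of $H_1$ corresponds to a unique edge of $H$. For the rest of the
  proof, the \emph{ends} of sides $1$, $2$, and $3$ are the pairs $\{b,c\}$,
  $\{c,a\}$, and $\{u,b\}$. Each apex of $H_1$ is adjacent in $H$ to both ends of
  its side.

  If $H_1$ has no apex of degree three, let $H'=H_1$. Otherwise let $z$ be such an
  apex, let $\pi$ be its side, and let $H'=H_1-z$. The only inner vertex whose
  degree drops in the contraction is $q$. So if $\pi=2$, then $z=q$. Also, if the
  degree of $x_1$ drops in the contraction or in the deletion, then $x_1$ is adjacent
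  to all of $\bar a,b,c$, and degree three would force the graph to be $K_4$.
  Therefore $\pi\ne1$, and $x_1$ has degree at least four in $H'$ unless $H'=K_4$.

  In the conversion below, $|F|$ can increase only if $z$ exists and the traversal
  starts at side $2$ or $3$. If $z$ does not exist, then $m'=m-1$ and $g\ge3$.
  If $z$ exists and $H'\ne K_4$, then $m'=m-2$ and $g\ge1$. In both situations
  \eqref{eq:total} is at most $2m-7$.

  It remains to convert a traversal of $H'$ from side $k$ to side $j$. If $z$ exists
  and $\pi\in\{j,k\}$, we first extend it to $H_1$. If $z$ exists and
  $\pi\notin\{j,k\}$, we say that $z$ is \emph{left out}. Let $(F,P)$ be the
  traversal obtained. The edges of $F\setminus\{\bar aq\}$ form a flippable set
  in $H$, and they create the same edges there. We need one observation.
  \begin{itemize}
  \item[$(*)$] Unless the traversal is short at $\bar aq$, we can make the first
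    vertex of $P$ adjacent in $H$ to a prescribed end of side $k$. If the
    traversal is complete, no further flip is needed. If it is short at $e$, the
    first vertex is adjacent to one end, and flipping $e$ joins it to the other.
  \end{itemize}

  \minipar{Case 4a:} $\bar aq\notin F$. Then $P$ is a path in $H^F$ whose first
  vertex is adjacent to some $v\in\{a,b,c,u\}$. We close it by the following path
  from $v$ to an end of side $j$.
  \begin{center}
    \begin{tabular}{ccccc}
      \toprule
      & $v=a$ & $v=b$ & $v=c$ & $v=u$\\
      \midrule
      $j=1$ & $aubc$ & $buac$ & $caub$ & $ubac$\\
      $j=2$ & $aubc$ & $buac$ & $cbua$ & $ubac$\\
      $j=3$ & $acbu$ & $bcau$ & $cabu$ & $uacb$\\
      \bottomrule
    \end{tabular}
  \end{center}
  Each of these paths contains an outer edge of $H$. So we are done unless $z$ is
  left out. If $\pi=3$, then $j\in\{1,2\}$, the path contains $ub$, and we replace
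  this edge by $uzb$. If $\pi=2$ and $j=3$, the path contains $ca$ and a second outer
  edge, and we replace $ca$ by $cza$. If $\pi=2$ and $j=1$, then $k=3$, and $q=z$ is
  not a vertex of $H'$. By $(*)$ we can take $v=u$, and we use the path $ubazc$.

  \minipar{Case 4b:} $\bar aq\in F$. Then $P$ contains the edge $yy'$, where $aqy$
  and $uqy'$ are faces of $H$. We remove $\bar aq$ from $F$, which pays for one use
  of $(*)$. Note that $(*)$ applies, because an edge of $F$ is not a leg.

  If no vertex is left out, replace $yy'$ by the path $yauy'$. Since $j\ne k$, one of
  $b,c$ is an end of side $j$ and the other is an end of side $k$. By $(*)$ we can
  close the path through the outer edge $bc$.

  If $z$ is left out, then $z\ne q$. Hence $\pi=3$ and $\{j,k\}=\{1,2\}$. Replace
  $yy'$ by the path $yabzuy'$, which contains the outer edge $ab$. The vertex $c$ is
  an end of both sides $j$ and $k$, so by $(*)$ we can close the path through $c$.
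\end{proof}

To finish, we use a theorem of Sanders~\cite{San}: a $4$-connected planar graph
has a Hamiltonian path between any two vertices $s$ and $t$ that contains any
prescribed edge other than $st$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If the triangulation $G$ has no separating triangle, then it is
  Hamiltonian~\cite{Whi}. Otherwise choose a separating triangle $abc$ and a
  component $R$ of $G-\{a,b,c\}$ with as few vertices as possible. The
  triangulation induced by $R$ and $abc$ has no separating triangle, so it is $K_4$
  or $4$-connected. In both cases it has a Hamiltonian path from $a$ to $c$ whose
  last edge is $bc$. So $G$ has a path from $a$ to $b$ whose interior vertices are
  exactly those of $R$. The same holds for the pairs $b,c$ and $c,a$.

  Root $H=G-R$ at the face $abc$. It has $m$ inner vertices, where
  $1\le m\le n-4$. Lemma~\ref{lem:rooted} gives a flippable set $F$ of at most
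  $\lfloor(n-8)/3\rfloor$ inner edges, and a good cycle in $H^F$. Since $H$ is an
  induced subgraph, $F$ is also flippable in $G$. Replacing an outer edge of the
  cycle by the path through $R$ gives a Hamiltonian cycle of $G^F$.

  \minipar{Runtime Analysis.} The reduction in Case~1 deletes vertices one at a
  time, after which Lemma~\ref{lem:six} is used once. A $4$-coloring takes
  $O(n^2)$ time~\cite{RSST}, and $Y$ takes linear time~\cite{Sch}. Each $O_j$ is
  found by $O(n)$ augmentations in a network of linear size. The Hamiltonian paths
  and cycles in $4$-connected graphs take $O(n^2)$ time~\cite{SS}. The remaining
  steps take $O(n^2)$ time when implemented directly.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Write $n=3t-4+r$ with $t\ge4$ and $r\in\{0,1,2\}$, so that
  $\lfloor(n-8)/3\rfloor=t-4$. Take a triangulation $G_0$ on $t$ vertices and
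  place a vertex of degree three in each of its $2t-4$ faces. Then insert $r$
  further vertices of degree three anywhere, and call the result $G$.

  The graph $G-V(G_0)$ has $2t-4$ components, and a flip lowers this number by at
  most one. Deleting $t$ vertices from a Hamiltonian graph leaves at most $t$
  components. So at least $t-4$ flips are needed.

  Now subdivide $k$ edges of $G$ and add edges so that the graph stays planar. The
  embedding of the subdivided graph is unique, as $G$ is $3$-connected. So deleting
  the at most $t+k$ vertices of the subdivided $G_0$ leaves at least $2t-4$
  components. If the graph is Hamiltonian, then $k\ge t-4$.
\end{proof}

\section{Biarc Diagrams and the Flip Graph}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:biarcs}]
  We use two facts from~\cite[Section~4]{CHKTW}. First, if a simultaneous flip of
  $k$ edges makes a triangulation Hamiltonian, then the triangulation has a plane
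  biarc diagram with at most $k$ biarcs. Second, a planar graph has such a diagram
  if and only if subdividing at most $k$ of its edges makes it subhamiltonian.
  For the upper bound, augment the graph to a triangulation and combine the first
  fact with Theorem~\ref{thm:main}. For the lower bound, combine the second fact
  with Theorem~\ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diameter}]
  Mori, Nakamoto, and Ota~\cite{MNO} showed that a Hamiltonian triangulation on
  $n\ge5$ vertices is within $2n-10$ flips of the canonical one. Adding the bound
  of Theorem~\ref{thm:main} gives at most $(7n-38)/3$. Any two triangulations can
  be connected through the canonical one.
\end{proof}

\section{Conclusions}

The worst-case distance from Hamiltonicity is $\lfloor(n-8)/3\rfloor$, whether it
is measured by flips, by the size of one simultaneous flip, by subdivisions, or
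by biarcs. Three related questions remain open.

Our biarcs need not be monotone. For monotone biarcs, Chaplick et al.~\cite{CFHK}
proved an upper bound of $\lfloor4n/5\rfloor-2$, and no lower bound above
$\lfloor(n-8)/3\rfloor$ is known. Does Corollary~\ref{cor:biarcs} hold with
monotone biarcs?

The diameter of the flip graph is now known to lie between $7n/3$ and $14n/3$, up
to additive constants. Since the largest distance to the canonical triangulation
is settled, a better upper bound needs more than a better estimate of this
distance.

Finally, our algorithm takes quadratic time and relies on the Four Color Theorem.
Is there a linear-time algorithm, or a proof that avoids four-coloring?

\end{document}
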